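# A short proof of the limit shape and central limit theorems for Jack measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moll proved that random partitions sampled from a Jack measure have a limit shape and Gaussian fluctuations, whether the Jack parameter vanishes, stays fixed or diverges. We prove both theorems from two classical facts about Jack polynomials. A short induction proves the Nazarov–Sklyanin theorem, which earlier proofs import. After a shift of variables, the limit shape and the Gaussian field are the constant and linear terms of a polynomial in $\sqrt\hbar$. No cumulants or path enumeration are needed.

## 1. Introduction

### Notation

Let $\varepsilon_2<0<\varepsilon_1$, and put $\hbar=-\varepsilon_1\varepsilon_2$ and $\varepsilon=\varepsilon_1+\varepsilon_2$. On $F=\mathbb C[\rho_1,\rho_2,\dots]$, graded by $\deg\rho_k=k$, define
$$a_k=\rho_k,\qquad a_{-k}=\hbar k\,\partial/\partial\rho_k\quad(k\ge1),\qquad a_0=0.$$
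Declare the monomials orthogonal, with $\|\prod\rho_k^{d_k}\|^2=\prod(\hbar k)^{d_k}d_k!$. Then $a_k^*=a_{-k}$.

The box in row $i$ and column $j$ has *content* $\varepsilon_1(j-1)+\varepsilon_2(i-1)$. Let $h(\lambda)$ be the sum of the contents of a partition $\lambda$. Write $\lambda\nearrow\Lambda$ if $\Lambda$ is $\lambda$ plus one box, and let $c_{\lambda\Lambda}$ be the content of that box. The addable boxes of a partition have distinct contents, and so do its removable boxes.

Let $P_\lambda$ be the Jack polynomial of norm one, with parameter $\alpha=-\varepsilon_1/\varepsilon_2$ and power sums $p_k=-\rho_k/\varepsilon_2$. We use only the following two facts [St, Theorems 3.1 and 6.1].

**(J1) Laplace–Beltrami equation.** The $P_\lambda$ form an orthonormal basis of $F$, with $P_\lambda$ homogeneous of degree $|\lambda|$. They satisfy $HP_\lambda=h(\lambda)P_\lambda$, where
$$2\hbar H=\sum_{i,j\ge1}(a_ia_ja_{-i-j}+a_{i+j}a_{-i}a_{-j})+\varepsilon\sum_{k\ge1}(k-1)a_ka_{-k}.$$

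**(J2) Support of the Pieri rule.** $\rho_1P_\lambda=\sum_{\Lambda:\lambda\nearrow\Lambda}\kappa_{\lambda\Lambda}P_\Lambda$, with every $\kappa_{\lambda\Lambda}\ne0$.

The *profile* $f_\lambda$ of the Young diagram has slopes $\pm1$. Its sets of local minima and local maxima are
$$X_\lambda=\{c_{\lambda\Lambda}:\lambda\nearrow\Lambda\},\qquad Y_\lambda=\{c_{\mu\lambda}+\varepsilon:\mu\nearrow\lambda\},$$
and $|X_\lambda|=|Y_\lambda|+1$. Define
$$O_p(\lambda)=\int c^p\,\tfrac12f_\lambda''=\sum_{x\in X_\lambda}x^p-\sum_{y\in Y_\lambda}y^p,\qquad
\sum_{\ell\ge0}\frac{T_\ell(\lambda)}{u^{\ell+1}}=\frac{\prod_{y\in Y_\lambda}(u-y)}{\prod_{x\in X_\lambda}(u-x)}.\tag{1}$$
Taking logarithms gives $O_p=K_p(T_1,\dots,T_p)$ for $p\ge1$, where the polynomials $K_p$ are defined by $\sum_{p\ge1}K_pz^p/p=\log(1+\sum_{\ell\ge1}T_\ell z^\ell)$.

For a family $z=(z_k)_{k\in\mathbb Z}$ of numbers or operators with $z_0=0$, put
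$$L(z,\varepsilon)_{ij}=z_{j-i}+\varepsilon i\,\delta_{ij}\quad(i,j\ge0),\qquad T_\ell(z,\varepsilon)=\big(L(z,\varepsilon)^\ell\big)_{00}.$$

Fix a complex sequence $v=(V_k)_{k\ge1}$ that is *rapidly decreasing*, meaning $V_k=O(k^{-q})$ for every $q$. Set $V_0=0$, $V_{-k}=\overline{V_k}$ and $v(\theta)=\sum_kV_ke^{-ik\theta}$. The *Jack measure* is
$$\mathbb P(\lambda)=|P_\lambda(v)|^2\exp\Big(-\sum_{k\ge1}\frac{|V_k|^2}{\hbar k}\Big).$$
Put $O_p(v,\varepsilon)=K_p(T_1(v,\varepsilon),\dots,T_p(v,\varepsilon))$. For $k\neq0$, write $\partial_k$ for the Wirtinger derivative $\partial/\partial V_k$. For a function $O$ of $v$, write $dO[\phi]=\sum_{k\ne0}\phi_k\,\partial_kO$.

Finally, let $\varphi_k$ ($k\ge1$) be independent rotation-invariant complex Gaussians with $\mathbb E|\varphi_k|^2=k$, and set $\varphi_{-k}=\overline{\varphi_k}$.

### The theorems

**Theorem A (limit theorems).** *Let $\hbar\to0$ and $\varepsilon\to\varepsilon_*\in\mathbb R$. All derivatives below are taken at $(v,\varepsilon_*)$.*

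1. *For every $p\geq 1$, $O_p(\lambda)\to O_p(v,\varepsilon_*)$ in probability.*
2. *Suppose $(\varepsilon-\varepsilon_*)/\sqrt\hbar\to\delta\in\mathbb R$. Then the variables $\hbar^{-1/2}(O_p(\lambda)-O_p(v,\varepsilon_*))$ converge jointly, in law and in moments, to the Gaussian variables $2^{-1/2}dO_p[\varphi]+\delta\,\partial_\varepsilon O_p$. Their covariance is*
$$\Sigma_{pq}=\sum_{k\ge1}k\,\partial_{-k}O_p\,\partial_kO_q.\tag{2}$$

In the next theorem, second derivatives are moved onto the test function. Thus $\int c^p\frac12f''$ means $\int(c^p)''\sigma\,dc$ for $p\ge1$, where $\sigma=(f-|c|)/2$.

**Theorem B (the limit objects).**

1. *There is a unique $1$-Lipschitz function $f=f_{v,\varepsilon}$ such that $\sigma$ is integrable and*
$$u\,\big((u-L(v,\varepsilon))^{-1}\big)_{00}=\exp\int\frac{\sigma(c)\,dc}{(u-c)^2}\qquad(u\notin\mathbb R).\tag{3}$$
*It satisfies $\int c^p\frac12f''=O_p(v,\varepsilon)$.*
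2. *We have $f_{-v,-\varepsilon}(c)=f_{v,\varepsilon}(-c)$ and $\Sigma_{pq}(-v,-\varepsilon)=(-1)^{p+q}\Sigma_{pq}(v,\varepsilon)$.*
3. *If $\varepsilon=0$, then $f(c)=\int_0^{2\pi}|c-v(\theta)|\frac{d\theta}{2\pi}$. So $f$ is convex and $\sigma$ has compact support. Moreover*
$$\Sigma_{pq}=\sum_{k\ge1}k\int_0^{2\pi}p\,v(\theta)^{p-1}e^{ik\theta}\frac{d\theta}{2\pi}\int_0^{2\pi}q\,v(\theta)^{q-1}e^{-ik\theta}\frac{d\theta}{2\pi}.$$
4. *If $\varepsilon\ne0$, then $f$ is piecewise linear with slopes $\pm1$. Its local extrema can accumulate only at $\operatorname{sgn}(\varepsilon)\cdot\infty$. For $v$ outside a meagre set there are infinitely many of them.*
5. *The series $G=2^{-1/2}df[\varphi]$ defines a centred Gaussian random distribution on $\mathbb R$, and $\int c^p\frac12G''=2^{-1/2}dO_p[\varphi]$.*

Together these contain the two main theorems of Moll [M1, Theorems 1.4.1 and 1.4.2], which assume exponential decay of $V_k$. The correspondence is as follows.

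- His Regimes I and III are $\varepsilon=\varepsilon_*<0$ and $\varepsilon=\varepsilon_*>0$. Regime II is $\varepsilon_*=0$ with $\delta^2=\gamma$.
- Equation (3) is his definition of the convex and dispersive action profiles, integrated by parts.
- Equation (2) is his "welding" formula, and B(3) gives the Breuer–Duits form [BD] of the covariance.
- His mean shift $\mathbf X$ is defined by $\int c^p\frac12\mathbf X''=\partial_\varepsilon O_p(v,0)$.

One constant must be corrected: [M1] prints $G=\frac12df[\varphi]$. His own covariance formula (2) forces $2^{-1/2}$. Indeed, $O_2=2\sum_{k\ge1}|V_k|^2$ gives $\Sigma_{22}=4\sum_{k\ge1} k|V_k|^2$, whereas $\operatorname{Var}dO_2[\varphi]=8\sum_{k\ge1} k|V_k|^2$.

### Earlier work and what is new

The limit shape for $\varepsilon=0$ is due to Okounkov [Ok]. Jack–Plancherel measures were treated by Dołęga–Féray [DF] and Dołęga–Śniady [DS].

For general $v$, the proofs I know are Moll's. The paper [M1] imports the Nazarov–Sklyanin theorem [NS] and expands cumulants over connected ribbon paths. It repeats the expansion with decorated ribbon paths to reach the $O_p$, and computes the covariance by welding paths. It takes the description of the limit shapes from [M3, GK]. The preprint [M2] views Jack measures as coherent states, and also relies on [NS] and a cumulant expansion. The related limit theorems of Huang [Hu] and Cuenca–Dołęga–Moll [CDM] likewise import [NS].

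What is new here is the proof, which has two steps.

- **Section 2** derives the Nazarov–Sklyanin theorem from (J1), (J2) and one commutator. The spaces $Z_\lambda$ and the block structure used there appear in work of Mickler and Moll [MM, Mi], who deduce the decomposition *from* [NS]. We construct it directly, by an induction in the spirit of Okounkov–Vershik [OV]. Commuting with $H$ to produce contents is a familiar device; see [CD].
- **Section 3** replaces all cumulant and path arguments by a first-order Taylor expansion, which treats the three regimes at once. It combines the action of eigenoperators on the Cauchy kernel [BC, M1] with the coherent-state shift familiar from Hepp [He].

These two sections prove Theorem A. Section 4 is deterministic and proves Theorem B. Parts B(1)–(4) are known [M1, M3, GK], but we give direct proofs so that nothing is imported from those papers. The interlacing argument follows Kerov [Ke], and the use of the commutator with the shift follows [GK].

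## 2. The Nazarov–Sklyanin theorem

**Proposition 1** ([NS]). *For all $\ell$ and $\lambda$, $\;T_\ell(a,\varepsilon)P_\lambda=T_\ell(\lambda)P_\lambda$.*

*Proof.* Let $E=F[w]=\bigoplus_{j\ge0}w^jF$ be the orthogonal sum of copies of $F$, with $\deg w=1$. A matrix $A$ of operators acts on $E$ by $A(w^jg)=\sum_iw^iA_{ij}g$ for $g\in F$. Put $L=L(a,\varepsilon)$, and define $M:E\to E$ and $R:E\to F$ by
$$M_{ij}=\Big(H+\varepsilon\tbinom i2\Big)\delta_{ij}+\min(i,j)\,a_{j-i},\qquad R(w^jg)=\rho_{j+1}g.$$
Both $L$ and $M$ preserve the finite-dimensional homogeneous components $E_n$ and are self-adjoint on them. From the matrix entries, $M=H$ on $F$, and for $\psi\in E$,
$$L(w\psi)=R\psi+w(L+\varepsilon)\psi,\qquad M(w\psi)=w(M+L)\psi.\tag{4}$$

For $k\ge1$, the relation $[a_{-k},a_i]=\hbar k\delta_{ik}$ gives
$$[a_{-k},H]=k\sum_{j\ge1}a_ja_{-k-j}+\frac k2\sum_{0<l<k}a_{l-k}a_{-l}+\varepsilon\tbinom k2a_{-k}.$$
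By the symmetry $l\leftrightarrow k-l$, the middle term equals $\sum_{0<l<k}l\,a_{l-k}a_{-l}$. Hence $a_{-k}H=\sum_{l\ge1}M_{kl}a_{-l}$. Now $R^*g=\sum_{k\ge1}w^{k-1}a_{-k}g$ and $M_{kl}=(M+L)_{k-1,l-1}$, so this says $R^*H=(M+L)R^*$. Taking adjoints,
$$HR=R(M+L).\tag{5}$$

We claim that $E_n$ is an orthogonal sum of $L$-invariant subspaces $Z_\lambda\ni P_\lambda$, over $|\lambda|=n$, such that:

- (i) $M=h(\lambda)$ on $Z_\lambda$;
- (ii) the compression of $L$ to $Z_\lambda\cap P_\lambda^\perp$ has characteristic polynomial $\prod_{y\in Y_\lambda}(u-y)$;
- (iii) $L|_{Z_\lambda}$ has characteristic polynomial $\prod_{x\in X_\lambda}(u-x)$.

For $n=0$, the space $Z_\emptyset=\mathbb C$ satisfies (i) and (ii). Assume a decomposition satisfying (i) and (ii) in degree $n$.

*Property (iii) in degree $n$.* Write $P_\lambda=\sum_c\psi_c$, where $\psi_c\in Z_\lambda$ and $L\psi_c=c\psi_c$. By (5) and (i), $HR\psi_c=(h(\lambda)+c)R\psi_c$. So both sides of
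$$\sum_cR\psi_c=\rho_1P_\lambda=\sum_{\Lambda:\lambda\nearrow\Lambda}\kappa_{\lambda\Lambda}P_\Lambda$$
decompose the same vector along distinct eigenspaces of $H$. Therefore $\psi_{\lambda\Lambda}:=\psi_{c_{\lambda\Lambda}}$ satisfies
$$R\psi_{\lambda\Lambda}=\kappa_{\lambda\Lambda}P_\Lambda\ne0.$$
This gives $|X_\lambda|$ nonzero eigenvectors of $L$ with distinct eigenvalues. By (ii), $\dim Z_\lambda=|Y_\lambda|+1=|X_\lambda|$. So they form an orthogonal basis of $Z_\lambda$, which proves (iii).

*The decomposition in degree $n+1$.* Since $E_{n+1}=F_{n+1}\oplus wE_n$, the vectors $P_\Lambda$ and $w\psi_{\lambda\Lambda}$ form an orthogonal basis of $E_{n+1}$. Let $Z_\Lambda$ be the span of those with a given $\Lambda$. By (4),
$$L(w\psi_{\lambda\Lambda})=\kappa_{\lambda\Lambda}P_\Lambda+(c_{\lambda\Lambda}+\varepsilon)\,w\psi_{\lambda\Lambda},\qquad M(w\psi_{\lambda\Lambda})=h(\Lambda)\,w\psi_{\lambda\Lambda}.$$
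Also $\langle P_{\Lambda'},LP_\Lambda\rangle=0$, because $L_{00}=0$. As $L$ is self-adjoint, it has no matrix entries between different spaces $Z_\Lambda$, so each is invariant. The display and (J1) give (i) and (ii). This proves the claim.

Finally, $T_\ell(a,\varepsilon)P_\lambda$ is the orthogonal projection of $L^\ell P_\lambda\in Z_\lambda$ onto $F$. Since $Z_\lambda\perp P_\mu$ for $\mu\neq\lambda$, it equals $\langle P_\lambda,L^\ell P_\lambda\rangle P_\lambda$. By Cramer's rule, $\langle P_\lambda,(u-L)^{-1}P_\lambda\rangle$ is the quotient of the polynomials in (ii) and (iii). This is the generating function in (1). ∎

## 3. Proof of Theorem A

Put $s=\sqrt\hbar$. In new variables $\xi_1,\xi_2,\dots$, let $b_k=\xi_k$, $b_{-k}=k\,\partial/\partial\xi_k$ and $b_0=0$. These are the operators $a_k$ at $\hbar=1$, and we use the corresponding grading and norm. Write $\langle A\rangle$ for the constant term of $A1$. With $J=\operatorname{diag}(0,1,2,\dots)$, consider
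$$L(v+sb,\varepsilon)=L(v,0)+sL(b,0)+\varepsilon J,\qquad \widehat T_\ell=T_\ell(v+sb,\varepsilon).$$

**Convergence.** Let $\mathcal S$ be the space of series $\sum_dg_d$ in $w,\xi_1,\xi_2,\dots$ whose homogeneous parts have rapidly decreasing norms $\|g_d\|$. The three operators $J$, $L(b,0)$ and $L(v,0)$ preserve $\mathcal S$:

- $J$ preserves degree and has norm at most $d$ in degree $d$.
- $L(b,0)$ preserves degree. In degree $d$ it is $\sum_{k=1}^dw^kb_{-k}$ plus its adjoint, and $\|b_{-k}\|\le\sqrt d$ there. So its norm is at most $2d^{3/2}$.
- $L(v,0)=\sum_{k\ge1}(V_{-k}w^k+V_kw^{*k})$, where $w$ is an isometry. Convolution with $(|V_k|)$ preserves rapid decrease.

So $\widehat T_\ell$ is a *polynomial in $s$ and $\varepsilon$*, whose coefficients are fixed operators on the $w$-free part of $\mathcal S$. Replacing $V_k$ and $\varepsilon$ by their moduli makes all matrix entries in the monomial basis nonnegative, and the same bounds apply. Hence products of the $\widehat T_\ell$ may be expanded term by term, with absolute convergence. The case $s=0$ covers the series $T_\ell(v,\varepsilon)$.

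**Proposition 2.** *For all $\ell_1,\dots,\ell_n$,*
$$\mathbb E\big[T_{\ell_1}(\lambda)\cdots T_{\ell_n}(\lambda)\big]=\big\langle\widehat T_{\ell_1}\cdots\widehat T_{\ell_n}\big\rangle.$$

*Proof.* Let $\Upsilon=\exp\sum_{k\ge1}V_{-k}\rho_k/(\hbar k)$. Its part of degree $d$ is
$$\Upsilon_d=\sum_{|\lambda|=d}\overline{P_\lambda(v)}\,P_\lambda.$$
Indeed, this sum is the same for every orthonormal basis of $F_d$, and for normalized monomials it is the expansion of the exponential.

By Proposition 1, the operator $A=\prod_iT_{\ell_i}(a,\varepsilon)$ has eigenvalues $A(\lambda)=\prod_iT_{\ell_i}(\lambda)$. Therefore
$$\sum_{|\lambda|=d}A(\lambda)\,\mathbb P(\lambda)=\frac{(A\Upsilon_d)(v)}{\Upsilon(v)}.\tag{6}$$
Substitute $\rho_k=V_k+s\xi_k$. Then
$$\Upsilon^{-1}a_k\Upsilon=V_k+sb_k\qquad(k\in\mathbb Z),$$
and evaluation at $\rho=v$ becomes evaluation at $\xi=0$. So every finite word $W$ in the $a_k$ satisfies
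$$\sum_d\frac{(W(a)\Upsilon_d)(v)}{\Upsilon(v)}=\langle W(v+sb)\rangle.$$
Sum this over the words in $A$ and use (6). The sums over $W$ and $d$ may be exchanged, because the double series is dominated by the one for $(|V_k|,|\varepsilon|)$, which is finite by the preceding paragraph. The same identity for $A^2$ shows that $A(\lambda)$ is integrable. ∎

**Taylor expansion.** Put $\widehat O_p=K_p(\widehat T_1,\dots,\widehat T_p)$, with any fixed order of the factors. By Proposition 2, joint moments of the $O_p(\lambda)$ are the values of $\langle\cdot\rangle$ on products of the $\widehat O_p$.

The operator $\widehat O_p$ is a polynomial in $s$ and $\eta=\varepsilon-\varepsilon_*$. A term of degree at most one contains at most one factor $b_k$, so it is computed as if the $b_k$ commuted. With $O_p$ and its derivatives evaluated at $(v,\varepsilon_*)$, this gives
$$\widehat O_p=O_p+sB_p+\eta\,\partial_\varepsilon O_p+(\text{terms of degree}\ge2\text{ in }s,\eta),\qquad B_p=\sum_{k\ne0}(\partial_kO_p)\,b_k.\tag{7}$$
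The coefficients $\partial_kO_p$ decrease rapidly, because $B_p1\in\mathcal S$ and $\partial_{-k}O_p=\overline{\partial_kO_p}$.

By (7), $\mathbb E(O_p(\lambda)-O_p)^2$ is a polynomial in $s,\eta$ with no constant term. This proves A(1).

If $\eta/s\to\delta$, then (7) gives
$$\mathbb E\prod_{i=1}^n\Big(\frac{O_{p_i}(\lambda)-O_{p_i}}{s}-\delta\,\partial_\varepsilon O_{p_i}\Big)\longrightarrow\langle B_{p_1}\cdots B_{p_n}\rangle.\tag{8}$$
Split $B_p=B_p^++B_p^-$ according to the sign of $k$. Then $\langle B_p^+A\rangle=0$ for every $A$, $\,B_p^-1=0$, and $[B_p^-,B_q]=\Sigma_{pq}$. Moving $B_{p_1}^-$ to the right gives
$$\langle B_{p_1}\cdots B_{p_n}\rangle=\sum_{j=2}^n\Sigma_{p_1p_j}\Big\langle\prod_{i\ne1,j}B_{p_i}\Big\rangle.$$
By (8) with $n=2$, the matrix $\Sigma$ is real and symmetric. So the centred real Gaussian variables $2^{-1/2}dO_p[\varphi]$ have covariance $\frac12(\Sigma_{pq}+\Sigma_{qp})=\Sigma_{pq}$, and their moments obey the same recursion. The method of moments proves A(2). ∎

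**Remark.** Moll's ribbon path expansion [M1, Theorem 4.3.1] also follows. The proof of Proposition 2 works unchanged for a Jack measure with two specializations, with $V_k=V_k^{\rm in}$ and $V_{-k}=\overline{V_k^{\rm out}}$. Expand the matrix products into paths, and choose $V_k$ or $sb_k$ at each jump. As above, $\langle\cdot\rangle$ pairs each $sb_{-k}$ with a later $sb_k$, with weight $\hbar k$. The resulting terms are exactly his weighted ribbon paths. The weights multiply over connected components, so cumulants are the sums over connected ribbon paths.

## 4. Proof of Theorem B

Now let $L=L(v,\varepsilon)=\varepsilon J+L(v,0)$ act on $\ell^2(\mathbb Z_{\ge0})$, with basis $e_0,e_1,\dots$ and shift $we_j=e_{j+1}$. The Toeplitz matrix $L(v,0)$ has norm at most $\|v\|_\infty=\max_\theta|v(\theta)|$. So $L$ is self-adjoint on the domain of $\varepsilon J$, and finitely supported vectors form a core.

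**Part 1.** Let $L_N$ be the top left $N\times N$ corner of $L$. Deleting its first row and column leaves $L_{N-1}+\varepsilon$. Put
$$f_N(c)=\operatorname{tr}|c-L_N|-\operatorname{tr}|c-L_{N-1}-\varepsilon|,\qquad\sigma_N=(f_N-|c|)/2.$$
By Cauchy interlacing, $f_N$ has slopes $\pm1$. The two matrices have equal trace, so $f_N=|c|$ for large $|c|$. Hence $\sigma_N\ge0$.

By Cramer's rule, $((u-L_N)^{-1})_{00}=\det(u-L_{N-1}-\varepsilon)/\det(u-L_N)$. Two integrations by parts turn this into (3) for $L_N$ and $\sigma_N$. Expanding it at $u=\infty$, as in (1), gives
$$\int(c^p)''\sigma_N\,dc=\operatorname{tr}L_N^p-\operatorname{tr}(L_{N-1}+\varepsilon)^p=K_p\big((L_N)_{00},\dots,(L_N^p)_{00}\big)\longrightarrow O_p(v,\varepsilon).\tag{9}$$

Thus the $\sigma_N$ are nonnegative and $1$-Lipschitz, and each of their even moments is bounded in $N$. By Arzelà–Ascoli, every subsequence has a further subsequence that converges locally uniformly, and with all moments, to some $\sigma$. Since $L_N\to L$ on a core, the resolvents converge strongly [RS, Theorem VIII.25(a)]. So $\sigma$ satisfies (3). By Stieltjes inversion, (3) determines $\sigma$. Hence $f_N\to f$, and (9) gives the moments of $f$.

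**Part 2.** We have $L(-v,-\varepsilon)=-L(v,\varepsilon)$. This reflects each $f_N$ and multiplies $O_p$ by $(-1)^p$. Now use (2).

**Part 3.** Let $\varepsilon=0$. Every $\sigma_N$ vanishes for $|c|>\|v\|_\infty$. Taking Cesàro means in (9) and using dominated convergence,
$$O_p(v,0)=\lim_N\frac1N\operatorname{tr}L_N^p=\sum_{k_1+\dots+k_p=0}V_{k_1}\cdots V_{k_p}=\int_0^{2\pi}v(\theta)^p\frac{d\theta}{2\pi}.$$
A compactly supported continuous function is determined by its moments, which gives the formula for $f$. Differentiating $O_p(v,0)$ in (2) gives the formula for $\Sigma$.

**Part 4.** By Part 2 we may assume $\varepsilon>0$. By the min–max principle, $L$ has discrete spectrum $x_0\le x_1\le\cdots$ with $|x_n-n\varepsilon|\le\|v\|_\infty$, and the $n$th eigenvalue of $L_N$ tends to $x_n$. Interlacing gives $x_n+\varepsilon\le x_{n+1}$ in the limit, and
$$f(c)=-c+2\sum_{n\ge0}\operatorname{length}\big(I_n\cap(-\infty,c)\big),\qquad I_n=(x_n,x_n+\varepsilon).\tag{10}$$
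So $f$ has slopes $\pm1$, and its extrema can accumulate only at $+\infty$.

If there are finitely many extrema, then (3) is rational, so the spectral measure of $e_0$ has finite support. Then for some $m$ the Gram determinant $\Delta_m(v)=\det(T_{i+j}(v,\varepsilon))_{i,j=0}^m$ of $e_0,Le_0,\dots,L^me_0$ vanishes. Each $\Delta_m$ is continuous, and is a polynomial along every real line in the space of sequences $v$. It is nonzero at $v=(1,0,0,\dots)$, where $L$ is tridiagonal with nonzero off-diagonal entries. So its zero set is closed and nowhere dense. This holds in the space of rapidly decreasing sequences, and also in each Banach space $\{\sup_k r^{-k}|V_k|<\infty\}$ with $0<r<1$.

**Part 5.** Almost surely $\varphi_k$ grows at most polynomially. So it suffices to show, for every polynomially bounded $\phi$, that $df[\phi]$ is a distribution with $\int c^p\frac12(df[\phi])''=dO_p[\phi]$.

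For $\varepsilon=0$, differentiating the formula in Part 3 gives, for all smooth $g$,
$$\int g'\,df[\phi]\,dc=2\sum_{k\ne0}\phi_k\int_0^{2\pi}g(v(\theta))\,e^{-ik\theta}\frac{d\theta}{2\pi}.$$
Since $v(\theta)$ is smooth, this defines a compactly supported distribution. Taking $g=pc^{p-1}$ gives the required moments.

For $\varepsilon\neq0$ we may again assume $\varepsilon>0$. We show that for every integer $q\ge0$, uniformly for $v$ on a line segment,
$$|\partial_{\pm k}x_n|\le C_q\,k^{-q}(n+1)^{-q}\qquad(k\ge1,\ n\ge0).\tag{11}$$
Then (10) may be differentiated term by term against any test function or polynomial. This shows that
$$df[\phi]=-2\sum_{n\ge0}dx_n[\phi]\,\mathbf 1_{I_n}$$
is a rapidly decreasing step function with the required moments.

To prove (11), let $\psi_n$ be a unit eigenvector for the simple eigenvalue $x_n$. First-order perturbation theory gives $\partial_{-k}x_n=\overline{\partial_kx_n}=\langle\psi_n,w^k\psi_n\rangle$.

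The operator $L(v,0)$ is bounded in each norm $\|\psi\|_r=\|(1+J)^r\psi\|$, $r\in\mathbb Z$. So the equation $\varepsilon(J-n)\psi_n=(x_n-n\varepsilon-L(v,0))\psi_n$ shows that $\|\psi_n\|_{r+1}$ and $(n+1)\|\psi_n\|_r$ are comparable, uniformly in $n$. Starting from $\|\psi_n\|_0=1$, we get
$$|\psi_n(j)|\le C_r\Big(\frac{n+1}{j+1}\Big)^r\qquad(r\in\mathbb Z).\tag{12}$$

The matrix $Lw^k-w^k(L+k\varepsilon)$ has entries $V_{j+k-i}\mathbf 1_{i<k}$. Pairing it with $\psi_n$ on both sides gives
$$k\varepsilon\,|\langle\psi_n,w^k\psi_n\rangle|\le\sum_{0\le i<k}\ \sum_{j\ge0}|\psi_n(i)|\,|V_{j+k-i}|\,|\psi_n(j)|.$$
Apply (12) with $r=q$ to $\psi_n(i)$ and with $r=-2q$ to $\psi_n(j)$. The bounds $|V_{j+k-i}|\le C(j+1)^{-2q-2}(k-i)^{-q}$ and $(i+1)(k-i)\ge k$ then give (11). ∎
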